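\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\as}{\mathfrak a^*}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\ov}{\overline}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

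\title[Invariant differential operators]{Invariant differential operators on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any spherical variety under a connected reductive group $G$, and let $G'$ be the derived group. We describe the algebra $D(X)^{G'}$ of $G'$-invariant differential operators by generators and explicit relations. The structure constants are products of affine functions determined by the $B$-stable divisors and the little Weyl group. This extends Rubenthaler's theorem on multiplicity free spaces with a one dimensional quotient, and corrects it for some reducible spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\C$, with derived group $G'$ and Borel subgroup $B$. Let $X$ be a spherical variety, that is, a normal $G$-variety with an open $B$-orbit, and let $D(X)$ be its algebra of differential operators. Knop \cite{Knop-HC} proved that $D(X)^G$ is a polynomial algebra. The larger algebra $D(X)^{G'}$ is in general not commutative. It has been studied when $X=V$ is a multiplicity free space whose quotient $V/\!/G'$ is one dimensional. In that case Levasseur \cite{Levasseur} determined its algebra of radial components, and the main theorem of Rubenthaler \cite[Theorem 4.2.2]{R} presents $D(V)^{G'}$ itself as a quotient of a Smith algebra over its center.

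In this paper we determine $D(X)^{G'}$ for every spherical variety. The variety need not be linear, affine or smooth, there is no condition on the quotient, and no classification is used. We also compute the relations. In \cite{R} they depend on a Bernstein--Sato polynomial, which is made explicit there only for spaces of commutative parabolic type.

The answer is as follows. Let $\Lambda$ be the lattice of weights of the rational $B$-eigenfunctions $f_\lambda$ on $X$, and let $\Gamma$ be the group of characters of $G$ which belong to $\Lambda$. Each $B$-stable prime divisor $F$ defines a linear form $v_F(\lambda)=\ord_F f_\lambda$. The little Weyl group $W$ acts on $\Lambda\otimes\C$ by the $\rho$-shifted action. Let $\Theta$ be the set of those $W$-translates $\theta$ of the forms $v_F$ which satisfy $\theta(0)\ge0$, and write $\ov\theta$ for the linear part of $\theta$. We prove (Theorem \ref{th-main}) that
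$$D(X)^{G'}=\bigoplus_{\chi\in\Gamma}u_\chi\,D(X)^G,$$
where $u_\chi$ is the unique semi-invariant operator of weight $\chi$ such that
$$u_\chi f_\lambda=\Big(\prod_{\theta\in\Theta,\ \ov\theta(\chi)<0}\theta(\lambda)\,(\theta(\lambda)-1)\cdots(\theta(\lambda)+\ov\theta(\chi)+1)\Big)f_{\lambda+\chi}.$$
Generators and relations follow, for $D(X)^H$ with any closed subgroup $H$ containing $G'$ (Theorem \ref{th-relations}).

When $\Gamma$ has rank one we obtain a quotient of a Smith algebra, as in \cite{R}. However, a one dimensional quotient does not force $\Gamma$ to have rank one, and Theorem 4.2.2 of \cite{R} holds exactly when this rank is one (Corollary \ref{cor-R}). It therefore holds for irreducible spaces, but fails for $(GL_n\times GL_{n-1},M_{n,1}\oplus M_{n,n-1})$. For that space we find a tensor product of two such quotients (Example \ref{ex-matrices}).

Let us indicate the closest earlier work. When $G$ is a torus our formula is the known description of differential operators on toric varieties \cite{Musson}. For multiplicity free spaces, the $W$-translates of the $v_F$ are Knop's pseudoroots, and products of the same kind occur in his formulas for Capelli polynomials \cite{Knop-comb}. The $W$-translates of colors are the virtual colors of Sakellaridis \cite{Sak}, which govern $p$-adic spherical functions. A conjecture of Hameister, Luo and Morrissey \cite{HLM} relates them, through the dual symplectic representation, to the invariant theory of $T^*X$ for certain affine homogeneous $X$. Our proofs rely on two theorems of \cite{Knop-HC}, the Harish-Chandra isomorphism and a vanishing theorem. The recursion of Section 3.1 is modelled on Harish-Chandra's recursion for spherical functions.

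The paper is organized as follows. Section 2 recalls the facts on spherical varieties that we use and defines $\Theta$. Section 3 treats the open orbit. We attach a polynomial to each semi-invariant operator, and show by means of functional equations that it is divisible by the above product. We then construct $u_\chi$, which is the main difficulty. Section 4 passes to arbitrary $X$ and gives the relations. Section 5 describes the algebras of radial components.

\section{Spherical varieties}

\subsection{Basic definitions and properties}

Our general reference is \cite{Timashev}. Let $T\subset B$ be a maximal torus, $R^+$ the set of positive roots, $S$ the set of simple roots and $\rho$ the half sum of $R^+$. The group $G$ acts on functions by $(g\varphi)(x)=\varphi(g^{-1}x)$ and on operators by conjugation. If $M$ is a $G$-module and $\chi$ a character of $G$, then $M_\chi$ is the space of semi-invariants of weight $\chi$.

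Let $(\ ,\ )$ be the form on $\mathfrak t^*$ given by the Killing form of $\g'$. It is positive definite on $\Q R^+$, and its radical is spanned by the characters of $G$. The Casimir element $C\in U(\g')$ acts on a highest weight vector of weight $\lambda$ by $(\lambda,\lambda+2\rho)$.

Let $X$ be a spherical variety, $\Omega$ its open $G$-orbit, $X^\circ$ its open $B$-orbit and $x_0\in X^\circ$. For $\lambda\in\Lambda$ we normalize the $B$-eigenfunction $f_\lambda$ by $f_\lambda(x_0)=1$. Put $\as=\Lambda\otimes\C$ and $r=\dim\as$. For $\lambda\in\as$ we regard $f_\lambda$ as a multivalued function on $X^\circ$. As in the introduction,
$$\Gamma=\{\chi\in\Lambda\mid \chi\text{ is a character of }G\}.$$
A $B$-stable prime divisor is either $G$-stable or meets $\Omega$. In the second case it is called a \emph{color}. Since $X$ is normal, $D(X)$ consists of the elements of $D(\Omega)$ which are regular at the generic point of each $G$-stable prime divisor.

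We use the following two standard results.

\smallskip
(a) (\cite{Brion}, \cite{Knop-asym}.) A $G$-invariant valuation is determined by its values on the $f_\lambda$. These valuations form a cone
$$\cV=\{v\in\Hom(\Lambda,\Q)\mid v(\sigma)\le0\text{ for all }\sigma\in\Sigma\}.$$
Here $\Sigma$, the set of \emph{spherical roots}, consists of linearly independent primitive elements of $\Lambda$ lying in $\Q_{\ge0}R^+$. The orthogonal reflections $s_\sigma$ ($\sigma\in\Sigma$) preserve $\Lambda$. They generate a finite group $W$, the \emph{little Weyl group}, and $\cV$ is a fundamental chamber for it.

\smallskip
(b) (\cite{Luna}, \cite[\S30]{Timashev}.) Every color is moved by the minimal parabolic subgroup $P_\alpha$ of some $\alpha\in S$. If $\alpha\notin\Sigma$, then $P_\alpha$ moves at most one color $F$, and $v_F$ is $\alpha^\vee|_\Lambda$ or $\frac12\alpha^\vee|_\Lambda$. If $\alpha\in\Sigma$, then $P_\alpha$ moves exactly two colors $F_\alpha^\pm$, and
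$$v_{F^\pm_\alpha}(\alpha)=1,\qquad v_{F_\alpha^+}+v_{F_\alpha^-}=\alpha^\vee|_\Lambda .$$

\subsection{A compactification}\label{ss-compact}

We fix a smooth projective toroidal embedding $Y$ of $\Omega$. Subdividing its fan, we may assume two things. First, the valuation of each $G$-stable prime divisor of $X$ is that of a boundary divisor of $Y$. Second, if $|\Sigma|\ge2$, then for each $\sigma\in\Sigma$ there is a boundary divisor $F$ such that $v_F$ vanishes on $\sigma$ and on no other spherical root.

Let $P\supset B$ be the stabilizer of $X^\circ$ and $N$ its unipotent radical. The $f_\lambda$ are $P$-eigenfunctions. We need three further results.

\smallskip
(c) (Local structure, \cite[\S29]{Timashev}.) For a suitable choice of $T$ and $x_0$, the complement in $Y$ of the closures of the colors is isomorphic to $N\times A'$. Here $A'$ is a smooth toric variety for the torus $A=T/T_{x_0}$, whose character group is $\Lambda$, and $X^\circ=N\times A$. The group $N$ acts by left translations on the first factor, and $t(n,a)=(tnt^{-1},ta)$ for $t\in T$. The boundary divisors $F$ of $Y$ correspond to those of $A'$. In particular their forms $v_F$ are primitive.

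\smallskip
(d) The boundary of $Y$ has normal crossings, and $\g$ generates the logarithmic tangent sheaf \cite{BB}. So if $\cT$ is the total space of the logarithmic cotangent bundle, the moment map $\cT\to\g^*$ is proper. Moreover $H^i(\cT,\cO_\cT)=0$ for $i>0$ \cite[Theorem 4.1]{Knop-HC}.

\smallskip
(e) (\cite[\S1]{Brion}, \cite[Proposition 2.4]{BM}.) Let $F$ be a boundary divisor. The normal bundle of the open orbit of $F$, with its zero section removed, is a spherical homogeneous $G$-space. Its weight lattice is $\Lambda$, and its spherical roots are the $\sigma\in\Sigma$ with $v_F(\sigma)=0$.

\smallskip
For $\chi\in\Gamma$ put $\cL_\chi=\cO_Y(-\sum_Fv_F(\chi)F)$, the sum running over the boundary divisors. This is a $G$-stable subsheaf of $\C(Y)$, and $\cL_\chi\otimes\cL_{-\chi}=\cO_Y$. We use the same symbol for its pull-back to $\cT$.

\subsection{The set $\Theta$}

The group $W$ acts on $\as$ by $w\cdot\lambda=w(\lambda+\rho)-\rho$. From now on, $W$-invariance of a function on $\as$ refers to this action. For $\chi\in\Gamma$ we have $w\cdot(\lambda+\chi)=w\cdot\lambda+\chi$. For an affine function $\theta$ with linear part $\ov\theta$,
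\begin{equation}\label{eq-edge}
(s_\sigma\theta)(\lambda)=\theta(\lambda)-\ov\theta(\sigma)\,\frac{2(\lambda+\rho,\sigma)}{(\sigma,\sigma)} .
\end{equation}

Suppose $\theta$ has rational coefficients. We call $\theta\to s_\sigma\theta$ a \emph{descent} if $\ov\theta(\sigma)>0$. Since $(\rho,\sigma)>0$, a descent strictly decreases $\theta(0)$. The map $\theta\mapsto\ov\theta$ is injective on each orbit, because $W$ has a fixed point in $\as$. So by (a) each orbit has a unique \emph{lowest} element, with $\ov\theta\in\cV$, and a unique \emph{highest} element, with $\ov\theta\in-\cV$. Every element of the orbit lies on a chain of descents from the highest to the lowest. For $\chi\in\Gamma$, the number $\ov\theta(\chi)$ is constant on the orbit.

Put $[x]_m=x(x-1)\cdots(x-m+1)$ for $m>0$, and $[x]_m=1$ for $m\le0$.

\begin{definition}
Let $\Theta$ be the set of affine functions $\theta=wv_F$ such that $\theta(0)\ge0$, where $w\in W$ and $F$ is a $B$-stable prime divisor of $X$. For $\chi\in\Gamma$ put
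$$\Theta_\chi=\{\theta\in\Theta\mid\ov\theta(\chi)<0\},\qquad \beta_\chi=\prod_{\theta\in\Theta}[\theta]_{-\ov\theta(\chi)} .$$
We write $\Theta^\Omega_\chi$ and $\beta^\Omega_\chi$ for the same objects attached to $\Omega$, that is, defined by the colors alone.
\end{definition}

Note that $\Theta$ is a set: no multiplicities are counted.

\section{Algebras of differential operators}

In this section we work on the open orbit $\Omega$.

\subsection{Gradings and Bernstein--Sato polynomials}

We identify $U(\mathfrak n)$ with the algebra of left invariant operators on $N$. We identify $\C[\as]$ with the algebra of invariant operators on $A$, by $pf_\lambda=p(\lambda)f_\lambda$. Let $\chi$ be a character of $G$. By (c), the $B$-semi-invariant operators of weight $\chi$ on $X^\circ$ form the space
$$\cE^\chi=\bigoplus_{\nu\in\N R^+,\ \chi-\nu\in\Lambda}\cE^\chi_\nu,\qquad \cE^\chi_\nu=U(\mathfrak n)_\nu\,f_{\chi-\nu}\,\C[\as].$$
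Each $\cE_\nu^\chi$ is a free right $\C[\as]$-module, and $\cE^\chi_\nu\cE^\psi_\mu\subset\cE^{\chi+\psi}_{\nu+\mu}$. We write $D=\sum D_\nu$. The order of $D$ is the largest order of its components. The order of any nonzero element of $\cE^\chi_\nu$ is at least a fixed positive multiple of the height of $\nu$.

\begin{definition}
For $\chi\in\Gamma$ and $D\in\cE^\chi$, the \emph{Bernstein--Sato polynomial} $b_D\in\C[\as]$ is defined by $D_0=f_\chi b_D$. Equivalently, $Df_\lambda=b_D(\lambda)f_{\lambda+\chi}$ for all $\lambda$.
\end{definition}

If $D'$ has weight $\psi$, then
\begin{equation}\label{eq-product}
b_{DD'}(\lambda)=b_D(\lambda+\psi)\,b_{D'}(\lambda).
\end{equation}

The Casimir operator lies in $\cE^0$, and $b_C=(\lambda,\lambda+2\rho)$. Hence for $Q\in\cE^\chi_\nu$,
\begin{equation}\label{eq-ell}
[C_0,Q]=Q\,\ell_\nu,\qquad\text{where}\quad \ell_\nu(\lambda)=(\nu,\nu)-2(\lambda+\rho,\nu).
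\end{equation}

\begin{lemma}\label{lem-ell}
$1)$ If $\nu\neq0$ and $\chi-\nu\in\Lambda$, then $\ell_\nu$ is nonconstant on $\as$, and it is invariant under translation by $\Gamma$.

$2)$ The functions $\ell_\nu$, for nonzero $\nu\in\Lambda\cap\N R^+$, are pairwise non proportional.
\end{lemma}

\begin{proof}
The first assertion follows from $(\chi-\nu,\nu)=-(\nu,\nu)\ne0$ and $(\Gamma,\nu)=0$. Suppose $\ell_{\nu'}=c\ell_\nu$. Then $c\in\Q$ and $\nu'-c\nu$ is orthogonal to $\as$, hence to itself. So $\nu'=c\nu$, and the constant terms give $c^2=c$.
\end{proof}

We write $\ov D$ for the principal symbol of an operator and $\ov p$ for the top degree part of a polynomial. A function $s\in\C[T^*\Omega]_\chi$ has an analogous expansion $s=\sum s_\nu$, with $S(\mathfrak n)$ in place of $U(\mathfrak n)$. It has a polynomial $b_s$ defined by $s_0=f_\chi b_s$, and $b_s(\lambda)$ is the value of $s$ at the covector $\xi_\lambda=d\log f_\lambda(x_0)$. Let $\mathcal D^{\log}_k$ be the sheaf of logarithmic differential operators of order at most $k$ on $Y$.

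\begin{prop}\label{prop-basic}
Let $\chi$ be a character of $G$, and let $D\in D(\Omega)_\chi$ be nonzero of order $k$.

$1)$ We have $\chi\in\Gamma$, $b_D\ne0$ and $\deg b_D=k$.

$2)$ The operator $D$ is a global section of $\cL_\chi\otimes\mathcal D_k^{\log}$.

$3)$ If $\chi\in\Gamma$ and $0\ne s\in\C[T^*\Omega]_\chi$, then $b_s\neq0$ and $s\in H^0(\cT,\cL_\chi)$.
\end{prop}

\begin{proof}
The equation $[C,D]=0$ reads
\begin{equation}\label{eq-rec}
D_\nu\,\ell_\nu=\sum_{\mu\ne0}[D_{\nu-\mu},C_\mu].
\end{equation}
We argue by induction on the height of $\nu$, using Lemma \ref{lem-ell}. If $D_0=0$, all components vanish. So $D_0\ne0$ and $\chi\in\Gamma$. A commutator with $C_\mu$ raises the order by at most one, and multiplication by $\ell_\nu$ raises it by exactly one. So no $D_\nu$ has larger order than $D_0$. This proves 1).

By \eqref{eq-rec}, every $\nu$ with $D_\nu\ne0$ is a sum of weights $\mu$ with $C_\mu\neq0$. On $N\times A'$, an operator is logarithmic when its coefficients in a basis of $U(\mathfrak n)\otimes\C[\as]$ are regular. Since $C$ is logarithmic, $v_F(\mu)\le0$ for these $\mu$ and every boundary divisor $F$. Hence $v_F(\chi-\nu)\ge v_F(\chi)$, which proves 2).

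For 3), use the Poisson bracket of $s$ with the second order symbol of $C$. This bracket vanishes, and gives the same recursion with $\ov\ell_\nu$ in place of $\ell_\nu$.
\end{proof}

\subsection{The Harish-Chandra isomorphism and a division lemma}

Put $\cZ=D(\Omega)^G$.

\begin{theorem}[Knop \cite{Knop-HC}, Theorem 6.5; see also \cite{Knop-asym}, Theorem 7.4]\label{th-Knop}
For every spherical homogeneous space, $z\mapsto b_z$ is an isomorphism from $\cZ$ onto $\C[\as]^W$.
\end{theorem}

Knop describes the action of $W$ on $\rho+\as$ through the Weyl group of $G$. It agrees with ours, since it has the same linear part and fixes $b_C$.

For $0\ne z\in\cZ$, let $d(z)$ be the number of nonzero $\nu\in\Lambda\cap\N R^+$ such that $\ell_\nu$ divides $b_z$. It is finite by Lemma \ref{lem-ell}.

\begin{lemma}\label{lem-div}
Let $\chi\in\Gamma$, $D\in D(\Omega)_\chi$ and $k\geq0$. If $b_z^{\,k+d(z)}$ divides $b_D$, then $D\in D(\Omega)_\chi\,z^k$.
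\end{lemma}

\begin{proof}
Enumerate $\Lambda\cap\N R^+$ as $\nu_0=0,\nu_1,\nu_2,\dots$ by nondecreasing height. Put $\cE_{\ge i}=\bigoplus_{j\ge i}\cE^\chi_{\nu_j}$. This space is stable under left and right multiplication by $\cE^0$, and an element of $\cE^0$ acts on $\cE_{\ge i}/\cE_{\ge i+1}$ through its component of index $0$. Put
$$k_i=k+d(z)-\#\{j\mid 1\le j<i,\ \ell_{\nu_j}\text{ divides }b_z\}\ \ge k .$$
We show by induction on $i\ge1$ that
$$D=Qz^{k_i}+R,\qquad Q\in\cE^\chi,\quad R\in\cE_{\ge i},\quad \ord R\le\ord D .$$
For $i=1$ take $Q=f_\chi b_D/b_z^{k_1}$. The bound on the order holds because $\ord z=\deg b_z$.

Assume the statement for $i$ and write $\nu=\nu_i$. As $C$ commutes with $D$ and $z$, we have $[C,R]=-[C,Q]z^{k_i}$. Right multiplication by $z$ is injective on each $\cE_{\ge j}/\cE_{\ge j+1}$, so $[C,Q]\in\cE_{\ge i}$. Taking components of index $\nu$ gives $R_\nu\ell_\nu\in\cE^\chi_\nu b_z^{k_i}$. Whether or not $\ell_\nu$ divides $b_z$, it follows that $R_\nu=Q'b_z^{k_{i+1}}$ for some $Q'\in\cE^\chi_\nu$. Replace $Q$ by $Qz^{k_i-k_{i+1}}+Q'$ and $R$ by $R-Q'z^{k_{i+1}}$. The operator $Q'z^{k_{i+1}}$ has the same order as $R_\nu$, so this completes the induction.

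For large $i$, no nonzero element of $\cE_{\ge i}$ has order at most $\ord D$. Hence $D=Qz^k$ for some differential operator $Q$ on $X^\circ$. The ring of rational differential operators is a domain, so $Q$ is $G$-semi-invariant of weight $\chi$. Its polar locus is then $G$-stable, and $Q\in D(\Omega)$.
\end{proof}

\subsection{Functional equations}

Fix $\chi\in\Gamma$. Call $\sigma\in\Sigma$ \emph{active} if $\sigma\in S$ and the two opposite numbers $v_{F_\sigma^\pm}(\chi)$ are nonzero. In that case let $\theta_\sigma$ be the form $v_{F^\pm_\sigma}$ which is negative on $\chi$, and put $\pi_\sigma=[\theta_\sigma]_{-\theta_\sigma(\chi)}$. If $\sigma$ is not active, put $\pi_\sigma=1$. By (b), every color $F$ with $v_F(\chi)<0$ satisfies $v_F=\theta_\sigma$ for some active $\sigma$.

\begin{prop}\label{prop-fe}
For $D\in D(\Omega)_\chi$ and $\sigma\in\Sigma$, the rational function $b_D/\pi_\sigma$ is $s_\sigma$-invariant.
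\end{prop}

\begin{proof}
\emph{First case: $\sigma\notin S$.} We first reduce to $\Sigma=\{\sigma\}$. If $|\Sigma|\geq2$, take the boundary divisor $F$ attached to $\sigma$ in Section \ref{ss-compact}, and let $I$ be its ideal sheaf. By Proposition \ref{prop-basic}, near the open orbit of $F$ the operator $D$ maps $I^i$ to $I^{i+v_F(\chi)}$, and it induces a differential operator on $\bigoplus_{i\in\Z}I^i/I^{i+1}$. This is a semi-invariant operator of weight $\chi$ on the punctured normal bundle. It acts on the initial forms of the $f_\lambda$ by the same polynomial $b_D$. By (e) we may therefore assume $\Sigma=\{\sigma\}$.

Then no simple root is spherical, so $v_F(\chi)=0$ for every color $F$, by (b). Thus $f_\chi$ is a unit on $\Omega$. Units on a homogeneous space of a connected group are semi-invariant. So $f_\chi^{-1}D$ is $G$-invariant, and $b_D$ is $s_\sigma$-invariant by Theorem \ref{th-Knop}.

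\emph{Second case: $\sigma=\alpha\in S$.} Choose $F\in\{F_\alpha^\pm\}$ such that $v=v_F$ satisfies $v(\chi)=-m\le0$. Then $\pi_\alpha=[v]_m$. Let $\eta$ be the vector field of a root vector of weight $-\alpha$.

Let $n\in\N$ be odd, and let $\lambda\in\as$ satisfy $\alpha^\vee(\lambda)=n$. Then $\eta^{n+1}f_\lambda$ is an eigenvector of $\mathfrak b$ of weight $\lambda-(n+1)\alpha=s_\alpha\cdot\lambda$. As $X^\circ$ is a $B$-orbit,
$$\eta^{n+1}f_\lambda=\kappa(\lambda)f_\lambda f_\alpha^{-n-1}$$
for some constant $\kappa(\lambda)$. Let $t$ be a local equation of $F$ at a general point $y$. Since $P_\alpha$ moves $F$, we have $(\eta t)(y)\ne0$. Near $y$, the function $f_\lambda$ is $t^{v(\lambda)}$ times a holomorphic unit, and $f_\alpha$ is $t$ times a unit. Comparing leading terms gives $\kappa(\lambda)=\gamma_n[v(\lambda)]_{n+1}$, where $\gamma_n\ne0$ does not depend on $\lambda$.

Now $D$ commutes with $\eta$, so $\kappa(\lambda)b_D(s_\alpha\cdot\lambda)=\kappa(\lambda+\chi)b_D(\lambda)$. With $x=v(\lambda)$ this reads
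$$[x]_{n+1}\,b_D(s_\alpha\cdot\lambda)=[x-m]_{n+1}\,b_D(\lambda).$$
We have $[x]_m[x-m]_{n+1}=[x]_{n+1}[x-n-1]_m$ and $x-n-1=v(s_\alpha\cdot\lambda)$. Hence
$$[x]_{n+1}\big(\pi_\alpha(\lambda)b_D(s_\alpha\cdot\lambda)-\pi_\alpha(s_\alpha\cdot\lambda)b_D(\lambda)\big)=0 .$$
The first factor is not identically zero on the hyperplane $\alpha^\vee=n$. Indeed, if $v$ is constant there, then $v=\frac12\alpha^\vee$ and $x=n/2\notin\Z$. So the second factor vanishes on infinitely many hyperplanes, hence everywhere.
\end{proof}

The existence of a single nonzero solution of these equations determines the combinatorics of $\Theta$.

\begin{lemma}\label{lem-comb}
Assume $D(\Omega)_\chi\ne0$.

$1)$ For each $\sigma\in\Sigma$, the polynomial $\beta_\chi^\Omega/\pi_\sigma$ is $s_\sigma$-invariant.

$2)$ Each $\theta\in\Theta^\Omega_\chi$ is joined to some $v_F$, with $F$ a color, by a possibly empty chain of descents.

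$3)$ No $\theta\in\Theta_\chi^\Omega$ is the lowest element of its orbit. Hence $\beta^\Omega_\chi$ has no affine factor $\vartheta$ with $\ov\vartheta\in\cV$ and $\ov\vartheta(\chi)<0$.
\end{lemma}

\begin{proof}
Fix $0\ne D\in D(\Omega)_\chi$. Let $O$ be the $W$-orbit of $\theta_\alpha$ for some active $\alpha$, and put $m=-\theta_\alpha(\chi)$. For $\theta\in O+\Z$, let $n(\theta)$ be the order of $b_D$ along the hyperplane $\theta=0$. Put $\delta_\sigma(\theta)=1$ if $\sigma$ is active and $\theta=\theta_\sigma$, and $\delta_\sigma(\theta)=0$ otherwise.

The forms $\ov\theta$ and $\theta_\sigma$ are primitive and negative on $\chi$, so they are proportional only if they are equal. Therefore $\pi_\sigma$ has order $\sum_{j=0}^{m-1}\delta_\sigma(\theta+j)$ along $\theta=0$, and Proposition \ref{prop-fe} gives
$$n(\theta)-n(s_\sigma\theta)=\sum_{j=0}^{m-1}\big(\delta_\sigma(\theta+j)-\delta_\sigma(s_\sigma\theta+j)\big).$$
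For $\theta\in O$ define the finite sum $\varepsilon(\theta)=\sum_{i\ge0}\big(n(\theta+im)-n(\theta+im+1)\big)$. By telescoping,
\begin{equation}\label{eq-eps}
\varepsilon(\theta)-\varepsilon(s_\sigma\theta)=\delta_\sigma(\theta)-\delta_\sigma(s_\sigma\theta).
\end{equation}
Subtract a constant so that $\varepsilon$ vanishes at the lowest element of $O$.

By \eqref{eq-eps}, $\varepsilon$ is unchanged by a descent, except by the \emph{special} descents $\theta_\sigma\to s_\sigma\theta_\sigma$, where it drops by one. In a special descent the value at $0$ passes from $0$ to $-1$, by \eqref{eq-edge}. As this value decreases along any chain of descents, a chain contains at most one special descent. So $\varepsilon$ takes only the values $0$ and $1$. It equals $1$ at $\theta_\alpha$, and hence at the highest element.

If $\varepsilon(\theta)=1$, a chain from $\theta$ to the lowest element contains a special descent, so $\theta(0)\ge0$. If $\varepsilon(\theta)=0$, a chain from the highest element to $\theta$ contains one, so $\theta(0)<0$. Thus $\varepsilon$ is the characteristic function of $O\cap\Theta^\Omega_\chi$.

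This proves 2) and the first part of 3). The second part follows because $\vartheta$ would be a positive multiple of some $\theta-j$ with $\theta\in\Theta_\chi^\Omega$. Finally, \eqref{eq-eps} shows that $s_\sigma$ permutes $\Theta^\Omega_\chi$, once $\theta_\sigma$ has been removed if $\sigma$ is active. This gives 1).
\end{proof}

\begin{cor}\label{cor-divis}
For every $D\in D(\Omega)_\chi$ we have $b_D\in\beta^\Omega_\chi\,\C[\as]^W$.
\end{cor}

\begin{proof}
Let $D\neq0$. By Proposition \ref{prop-fe} and Lemma \ref{lem-comb} 1), the rational function $b_D/\beta^\Omega_\chi$ is $W$-invariant. If it had a pole, the pole would lie along a hyperplane $\theta=j$ with $\theta\in\Theta^\Omega_\chi$. There would then be a pole along $\theta'=j$, where $\theta'$ is the lowest element of $W\theta$. This contradicts Lemma \ref{lem-comb} 3).
\end{proof}

\subsection{Construction of semi-invariant operators}

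As $\Omega$ need not be affine, it is not clear that a semi-invariant function on $T^*\Omega$ is the symbol of a semi-invariant operator. The following weaker statement will be enough.

\begin{prop}\label{prop-lift}
Let $\chi\in\Gamma$. Let $s\in\C[T^*\Omega]_\chi$ and $s'\in\C[T^*\Omega]_{-\chi}$ be nonzero and homogeneous along the fibers. Then, for some $n$, the function $s(ss')^n$ is the principal symbol of an element of $D(\Omega)_\chi$.
\end{prop}

\begin{proof}
By (d), $H^1(Y,\mathcal D^{\log}_k)=0$ for all $k$. Together with Proposition \ref{prop-basic}, this gives $\gr\cZ=\C[T^*\Omega]^G$. So $ss'=\ov c$ for some $c\in\cZ$.

Let $\mathcal R=\bigoplus_k\cZ_{\le k}\hbar^k$ be the Rees algebra of $\cZ$ for the order filtration. It is commutative and noetherian. Put $\cF_k=\cL_\chi\otimes\mathcal D_k^{\log}$ and $K=\bigoplus_{k\geq0} H^1(Y,\cF_k)_\chi$. The algebra $\mathcal R$ acts on $\bigoplus\cF_k$ by right multiplication, with $\hbar$ acting by the inclusions $\cF_{k-1}\subset\cF_k$. The symbol sequences give an exact sequence of $\mathcal R$-modules
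$$\bigoplus_kH^0(Y,\cF_k)_\chi\longrightarrow H^0(\cT,\cL_\chi)_\chi\overset{\partial}{\longrightarrow}K\overset{\hbar}{\longrightarrow}K\longrightarrow H^1(\cT,\cL_\chi)_\chi .$$

The moment map is proper, so $H^1(\cT,\cL_\chi)$ is finitely generated over $S(\g)$. Hence $H^1(\cT,\cL_\chi)_\chi$ is finitely generated over $S(\g)^G$, and therefore over $\gr\cZ$. So $K/\hbar K$ is finitely generated, and so is the graded $\mathcal R$-module $K$. In particular the $\hbar$-power torsion of $K$ is killed by some $\hbar^n$.

By Proposition \ref{prop-basic} 3), multiplication by $ss'$ on $H^1(\cT,\cL_\chi)$ factors through $H^1(\cT,\cO_\cT)=0$. Hence $K\tilde c\subset\hbar K$, where $\tilde c=c\hbar^{\ord c}$. Write $(\partial s)\tilde c^{\,n}=\hbar^ny$. Since $\hbar\,\partial s=0$, the element $y$ is torsion, so $\hbar^ny=0$. Thus $\partial(s\,\ov c^{\,n})=0$.
\end{proof}

\begin{prop}\label{prop-exist}
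For every $\chi\in\Gamma$ we have $D(\Omega)_\chi\ne0$.
\end{prop}

\begin{proof}
We may assume $\chi\ne0$. Suppose first that $\Omega$ is quasi-affine. By Proposition \ref{prop-lift} it is enough to find a nonzero element of $\C[T^*\Omega]_\chi$, and likewise for $-\chi$. The geometry used here is that of \cite[\S3]{Knop-asym}.

There is a regular function $f_\lambda$ vanishing on all the colors, and the stabilizer of the line $\C f_\lambda$ is then $P$. Hence the centralizer of a general $\lambda\in\as$ is a Levi subgroup $L$ of $P$. Let $\mu:T^*\Omega\to\g^*\simeq\g$ be the moment map, and let $\phi$ be its composition with $\g\to\g/\!/G$. We have $\mu(\xi_\lambda)\in\lambda+\mathfrak n$. So for general $\lambda$ the element $\mu(\xi_\lambda)$ is $N$-conjugate to $\lambda$, and the stabilizer of $\xi_\lambda$ lies in $P_{x_0}$. The character $\chi$ is trivial on $P_{x_0}$, because $f_\chi$ is a $P$-eigenfunction with $f_\chi(x_0)\neq0$.

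By Proposition \ref{prop-basic} 3), an invariant function vanishing at all $\xi_\lambda$ is zero. So the closure $\mathcal C$ of the image of $\phi$ is the image of $\as$, and has dimension $r$. Choose a smooth dense open subset $\mathcal C'$ over which $\phi$ is smooth and whose points come from general $\lambda$. For $\xi\in\phi^{-1}(\mathcal C')$ we have
$$\dim G\xi=\operatorname{rk}d_\xi\mu\ \ge\ \dim G\mu(\xi)+r\ \ge\ \dim G/L+r=2\dim\Omega-r .$$
The right hand side is the dimension of the fibers of $\phi$ over $\mathcal C'$. So every orbit in $\phi^{-1}(\mathcal C')$ is open in its fiber. It follows that the orbits $G\xi_\lambda$ cover a dense open subset of $T^*\Omega$, and that no $G$-stable divisor dominates $\mathcal C$.

Thus general stabilizers in $T^*\Omega$ lie in $\ker\chi$. By Rosenlicht's theorem, $G/\ker\chi\simeq\C^*$ acts faithfully on the field $\C(T^*\Omega)^{\ker\chi}$. So there is a nonzero rational semi-invariant of weight $\chi$. Its polar divisor is $G$-stable, so we can remove the poles by multiplying by a nonzero function pulled back from $\mathcal C$. This settles the quasi-affine case.

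In general, Chevalley's theorem realizes $\Omega$ as the orbit of a line in a $G$-module. The nonzero vectors on the lines of this orbit form a $\C^*$-bundle $\widetilde\Omega\to\Omega$. It is a quasi-affine spherical homogeneous space under $G\times\C^*$. Hence it carries a nonzero operator of weight $\chi$ which commutes with $\C^*$. Locally this operator is a polynomial in the Euler field of $\C^*$, with coefficients in the differential operators on $\Omega$. Divide it by the largest possible power of the Euler field. The quotient is still semi-invariant, and it induces a nonzero operator on $\Omega$.
\end{proof}

\begin{theorem}\label{th-homog}
For every $\chi\in\Gamma$, the map $D\mapsto b_D$ is a bijection from $D(\Omega)_\chi$ onto $\beta^\Omega_\chi\,\C[\as]^W$.
\end{theorem}

\begin{proof}
Write $\beta=\beta^\Omega_\chi$. By Proposition \ref{prop-basic}, Corollary \ref{cor-divis} and Theorem \ref{th-Knop}, it suffices to find $u\in D(\Omega)_\chi$ with $b_u=\beta$.

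Start with any nonzero $D\in D(\Omega)_\chi$, and write $b_D=\beta b_z$ with $z\in\cZ$. Factor $z$ in the polynomial algebra $\cZ$. By Lemma \ref{lem-div}, an irreducible factor $q$ with $d(q)=0$ can be divided out of $D$. If $d(q)>0$, then $b_q$ is a product of $W$-translates of some $\ell_\nu$, so it is invariant under translation by $\chi$. We may therefore assume that $b_z$ is invariant under translation by $\chi$.

By \eqref{eq-product}, $b_z^n$ then divides $b_{D^n}$. Lemma \ref{lem-div} shows that $D^n$ is right divisible by $z^{n-d(z)}$ for all $n\ge d(z)$. So the functions $\ov z^{\,d(z)}(\ov D/\ov z)^n$ are regular on $T^*\Omega$ for all large $n$. As $T^*\Omega$ is normal, $s=\ov D/\ov z$ is regular. It is a homogeneous semi-invariant of weight $\chi$ with $b_s=\ov\beta$. In the same way we obtain $s'$ of weight $-\chi$ with $b_{s'}=\ov{\beta'}$, where $\beta'=\beta^\Omega_{-\chi}$.

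By Proposition \ref{prop-lift}, some $D'\in D(\Omega)_\chi$ has symbol $s(ss')^n$. Write $b_{D'}=\beta b_{z'}$ with $z'\in\cZ$. The top degree part of $b_{z'}$ is $(\ov\beta\,\ov{\beta'})^n$. This is a product of linear forms, none of which vanishes on $\chi$. But every $\ov\ell_\nu$ vanishes on $\chi$. Hence $d(z')=0$, and Lemma \ref{lem-div} gives $D'=uz'$ with $b_u=\beta$.
\end{proof}

\section{The structure of $D(X)^{G'}$}

\subsection{The homogeneous components}

We return to an arbitrary spherical variety $X$.

\begin{lemma}\label{lem-extend}
Let $F$ be a $G$-stable prime divisor of $X$ and let $D\in D(\Omega)_\chi$, with $\chi\in\Gamma$. Then $D$ is regular along $F$ if and only if $[v_F]_{-v_F(\chi)}$ divides $b_D$.
\end{lemma}

\begin{proof}
We may regard $F$ as a boundary divisor of $Y$. If $v_F(\chi)\ge0$, then $D$ is regular along $F$ by Proposition \ref{prop-basic} 2). So assume $v_F(\chi)<0$.

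Near $F$, the variety $A'$ is the product of a torus and a line with coordinate $t$, and $v_F$ acts as $t\partial_t$. Since $t^m\partial_t^m=[t\partial_t]_m$, an operator $f_\lambda p$ with $p\in\C[\as]$ is regular along $F$ if and only if $[v_F]_{-v_F(\lambda)}$ divides $p$. Expanding in a basis of $U(\mathfrak n)$ consisting of weight vectors, we obtain two facts. First, an element of $\cE^\chi$ is regular along $F$ if and only if all its components are. Second, the regular elements of $\cE_\nu^\chi$ are the right multiples of $[v_F]_{-v_F(\chi-\nu)}$. In particular the condition is necessary.

Conversely, assume $D_0$ is regular. All $C_\mu$ are regular. If the components of smaller height than $\nu$ are regular, then so is $D_\nu\ell_\nu$, by \eqref{eq-rec}. Now $\ell_\nu$ is invariant under translation by $\chi$ and $v_F$ is not, so $\ell_\nu$ is prime to each $v_F-j$. Hence $D_\nu$ is regular.
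\end{proof}

\begin{theorem}\label{th-main}
Let $X$ be a spherical variety and $\chi$ a character of $G$. If $\chi\notin\Gamma$, then $D(X)_\chi=0$. If $\chi\in\Gamma$, there is a unique $u_\chi\in D(X)_\chi$ such that
$$u_\chi f_\lambda=\beta_\chi(\lambda)f_{\lambda+\chi}\qquad(\lambda\in\Lambda).$$
Its order is $\deg\beta_\chi$, and $D(X)_\chi=u_\chi\cZ$ is free of rank one over $\cZ=D(X)^G$.
\end{theorem}

\begin{proof}
The first assertion, the uniqueness and the order come from Proposition \ref{prop-basic}. Let $\chi\in\Gamma$, and let $F_1,\dots,F_p$ be the $G$-stable prime divisors with $m_i=-v_{F_i}(\chi)>0$.

The form $v_{F_i}$ lies in $\cV$, so it is the lowest element of its orbit. Hence the whole orbit $Wv_{F_i}$ lies in $\Theta_\chi$, and these orbits are distinct. By Lemma \ref{lem-comb} 3) they do not meet $\Theta_\chi^\Omega$. Therefore
$$\beta_\chi=\beta_\chi^\Omega\,\gamma,\qquad\gamma=\prod_{i=1}^p\ \prod_{\theta\in Wv_{F_i}}[\theta]_{m_i}\ \in\C[\as]^W .$$
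The functions $\theta$ occurring in $\gamma$ have distinct linear parts, which are primitive and negative on $\chi$. So $\gamma$ has no repeated factor.

Let $D\in D(\Omega)_\chi$ and write $b_D=\beta_\chi^\Omega b_z$. By Lemma \ref{lem-comb} 3), the polynomials $[v_{F_i}]_{m_i}$ are prime to $\beta_\chi^\Omega$. By Lemma \ref{lem-extend}, $D$ therefore lies in $D(X)$ if and only if each of them divides $b_z$. As $b_z$ is $W$-invariant, this means that $\gamma$ divides $b_z$. Theorem \ref{th-homog} completes the proof. The case $\chi=0$ gives $D(X)^G=\cZ$.
\end{proof}

\subsection{Generators and relations}

Let $H$ be a closed subgroup with $G'\subset H\subset G$. Let $\Gamma_H$ be the group of $\chi\in\Gamma$ which are trivial on $H$, so that $\Gamma_{G'}=\Gamma$. We now identify $\cZ$ with $\C[\as]^W$, and put $(\tau_\chi z)(\lambda)=z(\lambda+\chi)$.

Fix a basis $\chi_1,\dots,\chi_k$ of $\Gamma_H$, and linear forms $e_1,\dots,e_k\in\cZ$ with $e_i(\chi_j)=\delta_{ij}$. Such forms are provided by the center of $\g$. Let $\bA$ be the subalgebra of $\cZ$ fixed by all $\tau_\chi$ with $\chi\in\Gamma_H$.

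\begin{theorem}\label{th-relations}
$1)$ We have $D(X)^H=\bigoplus_{\chi\in\Gamma_H}u_\chi\cZ$. This algebra is generated by $\cZ$ and the $u_\chi$, with the defining relations
$$u_0=1,\qquad z\,u_\chi=u_\chi\,\tau_\chi(z),\qquad u_\chi u_\psi=u_{\chi+\psi}\,c_{\chi,\psi},$$
where $c_{\chi,\psi}\in\cZ$ is the polynomial
$$c_{\chi,\psi}=\prod_{\theta\in\Theta,\ \ov\theta(\chi)\ov\theta(\psi)<0}\frac{[\theta+\ov\theta(\psi)]_{-\ov\theta(\chi)}\ [\theta]_{-\ov\theta(\psi)}}{[\theta]_{-\ov\theta(\chi+\psi)}} .$$

$2)$ The algebra $D(X)^H$ is a finitely generated noetherian domain.

$3)$ Its center is $\bA$, which is a polynomial algebra in $r-k$ variables. Moreover $\cZ$ is the polynomial algebra $\bA[e_1,\dots,e_k]$.
\end{theorem}

\begin{proof}
1) The space $D(X)^H$ is a rational module for the torus $G/H$, so the decomposition follows from Theorem \ref{th-main}. By \eqref{eq-product} the relations hold with $c_{\chi,\psi}=\tau_\psi(\beta_\chi)\beta_\psi/\beta_{\chi+\psi}$, and this function belongs to $\cZ$ by the same theorem. A function $\theta$ with $\ov\theta(\chi)\ov\theta(\psi)\ge0$ contributes the factor $1$, which gives the stated formula. The abstract algebra with these relations is spanned by the elements $u_\chi z$, so there are no further relations.

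2) The hyperplanes $\ov\theta=0$ cut $\Gamma_H$ into finitely many monoids, each finitely generated by Gordan's lemma. On each of them $u_\chi u_\psi=u_{\chi+\psi}$. So the commutative domain $\gr D(X)^H=\bigoplus\ov u_\chi\gr\cZ$ is finitely generated, and the assertion follows.

3) We have $[e_i,u_\chi]=e_i(\chi)u_\chi$. So a central element lies in $\cZ$, and then in $\bA$ by the relations. Conversely $\bA$ is central. Let $\mathfrak m=\bigcap\ker e_i$. Then $\as=\mathfrak m\oplus\C\Gamma_H$, and $W$ acts as a reflection group on the affine space $\mathfrak m$ and trivially on the second summand. Hence $\bA\simeq\C[\mathfrak m]^W$ and $\cZ=\bA[e_1,\dots,e_k]$.
\end{proof}

\subsection{Smith algebras and multiplicity free spaces}

For $q\in\bA[t]$, let $U(\bA,q)$ be the $\bA$-algebra with generators $x,y,e$ and relations
$$[e,x]=x,\qquad[e,y]=-y,\qquad xy=q(e),\qquad yx=q(e+1).$$
This is the algebra $U(\bA,q,1)$ of \cite[\S4.1]{R}, the quotient of a Smith algebra \cite{Smith} by its Casimir element. It is a generalized Weyl algebra in the sense of Bavula \cite{Bavula}.

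\begin{cor}\label{cor-Smith}
Assume that for each $\theta\in\Theta$ at most one of the numbers $\ov\theta(\chi_i)$ is nonzero. This is automatic if $k=1$. Then
$$D(X)^H\simeq U(\bA,q_1)\otimes_\bA\dots\otimes_\bA U(\bA,q_k),$$
with $x_i=u_{\chi_i}$ and $y_i=u_{-\chi_i}$, where $q_i\in\bA[t]$ is given by
$$q_i(e_i)=\prod_{\ov\theta(\chi_i)>0}[\theta]_{\ov\theta(\chi_i)}\ \prod_{\ov\theta(\chi_i)<0}[\theta-\ov\theta(\chi_i)]_{-\ov\theta(\chi_i)} .$$
\end{cor}

\begin{proof}
The displayed product is $c_{\chi_i,-\chi_i}=x_iy_i$. It is fixed by $\tau_{\chi_j}$ for $j\ne i$, so it lies in $\bA[e_i]$. Also $y_ix_i=\tau_{\chi_i}(x_iy_i)$ by \eqref{eq-product}. By the hypothesis and Theorem \ref{th-relations}, generators with different indices commute. So the tensor product maps to $D(X)^H$. It is spanned over $\bA[e_1,\dots,e_k]$ by the products of one power of $x_i$ or of $y_i$ for each $i$. These products map bijectively onto the basis $(u_\chi)$.
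\end{proof}

\begin{cor}\label{cor-R}
Let $(G,V)$ be a multiplicity free space with $\C[V]^{G'}=\C[\Delta_0]$, where $\Delta_0$ is its fundamental relative invariant. The conclusion of \cite[Theorem 4.2.2]{R} holds if and only if $\Gamma$ has rank one. This is the case when $V$ is irreducible.
\end{cor}

\begin{proof}
The weight $\chi_0$ of $\Delta_0$ is primitive in $\Lambda$, since $\Delta_0$ vanishes simply along its divisor. Suppose $\Gamma$ has rank one, so that $\Gamma=\Z\chi_0$. Apply Corollary \ref{cor-Smith}, with $e_1$ the Euler operator divided by $\deg\Delta_0$. Then $x_1=\Delta_0$. The dual operator $\Delta_0^*(\partial)$ is a scalar multiple of $y_1$: it lies in $y_1\cZ$, and no nonconstant element of $\gr\cZ$ divides its symbol, which depends only on the covector. We obtain the theorem of \cite{R}.

If the rank is larger, then $D(V)^{G'}$ has weights outside $\Z\chi_0$. It is then not generated by $D(V)^G$, $\Delta_0$ and $\Delta_0^*(\partial)$, as that theorem would require. Finally, if $V$ is irreducible, the center of $G$ acts by scalars, so $\Gamma$ has rank one.
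\end{proof}

\begin{example}\label{ex-matrices}
Let $G=GL_n\times GL_{n-1}$ act on $V=M_{n,1}\oplus M_{n,n-1}=M_n$, with $n\ge2$. This is Example 2.3.5 of \cite{R}, and $\C[V]^{G'}=\C[\det]$. By the Cauchy formula and the branching rule, $\C[V]$ is the sum of the modules $V_p^*\otimes V_q$ with
$$p_1\ge q_1\ge p_2\ge\dots\ge q_{n-1}\ge p_n\ge0 .$$
The forms $v_F$ are $p_i-q_i$, $q_i-p_{i+1}$ and $p_n$. None of them is a multiple of a coroot. So all simple roots are spherical by (b), and $W=\mathfrak S_n\times\mathfrak S_{n-1}$. The set $\Theta$ consists of
$$p_i+n-i,\qquad p_i-q_j+j-i\quad(i\le j),\qquad q_j-p_i+i-j-1\quad(j<i).$$
The group $\Gamma$ has rank two. A basis is given by $\chi_1$, which adds $1$ to all $p_i$ and all $q_j$, and $\chi_2$, which adds $1$ to the $q_j$ only. Corollary \ref{cor-Smith} applies, so $D(V)^{G'}\simeq U(\bA,q')\otimes_\bA U(\bA,q'')$ for the polynomials $q',q''$ given there. We have $x_1=\det$ and $\beta_{-\chi_1}=\prod(p_i+n-i)$, while
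$$\beta_{\chi_2}=\prod_{i\le j}(p_i-q_j+j-i),\qquad\beta_{-\chi_2}=\prod_{j<i}(q_j-p_i+i-j-1).$$

For $n=2$ this can be seen directly. Write $(v,w)\in\C^2\oplus\C^2$. The two additional generators are the polarization operators $\sum v_i\partial_{w_i}$ and $\sum w_i\partial_{v_i}$. They commute with the Euler operator but not with each other, whereas the centralizer of $e$ in $U(\bA,q)$ is commutative. The gap in \cite{R} is in Proposition 2.2.8: a rational $B$-eigenfunction whose weight is a character of $G$, such as $v_2/w_2$ here, need not be $G$-semi-invariant.
\end{example}

\section{Radial components}

\subsection{Algebras of radial components}

Put $\Lambda^+=\{\lambda\in\Lambda\mid v_F(\lambda)\ge0\text{ for all }F\}$. Then $\C[X]$ is the direct sum of the simple modules generated by the $f_\lambda$ with $\lambda\in\Lambda^+$. Two of these modules are $H$-isomorphic if and only if their weights differ by an element of $\Gamma_H$. Fix $\lambda_0\in\Lambda^+$ and put
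$$\Pi=\Lambda^+\cap(\lambda_0+\Gamma_H),\qquad M_\Pi=\bigoplus_{\lambda\in\Pi}\C f_\lambda .$$
So $M_\Pi$ is the multiplicity space of an $H$-isotypic component. The image $R_\Pi$ of $D(X)^H$ in $\operatorname{End}M_\Pi$ is the \emph{algebra of radial components} of this isotypic component.

\begin{lemma}\label{lem-nonzero}
Let $\lambda\in\Lambda^+$ and $\chi\in\Gamma$. Then $\beta_\chi(\lambda)\ne0$ if and only if $\lambda+\chi\in\Lambda^+$.
\end{lemma}

\begin{proof}
If $\beta_\chi(\lambda)\ne0$, then $f_{\lambda+\chi}$ is regular, being a multiple of $u_\chi f_\lambda$. Conversely, each $\theta\in\Theta_\chi$ is joined by descents to some $v_F$. For the orbits of colors this is Lemma \ref{lem-comb} 2), and for the other orbits $v_F$ is the lowest element. The elements of $\Lambda^+$ are dominant, so \eqref{eq-edge} gives $\theta\ge v_F\ge0$ on $\Lambda^+$. If $\lambda+\chi\in\Lambda^+$, we get $\theta(\lambda)\ge-\ov\theta(\chi)$. All factors of $\beta_\chi(\lambda)$ are then positive.
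\end{proof}

\begin{theorem}
$1)$ The $D(X)^H$-module $M_\Pi$ is simple.

$2)$ The kernel of $D(X)^H\to R_\Pi$ is $\bigoplus_{\chi\in\Gamma_H}u_\chi J_\chi$, where $J_\chi\subset\cZ$ is the ideal of polynomials vanishing on $\Pi\cap(\Pi-\chi)$.

$3)$ Assume that $\Gamma_H\cap\Lambda^+$ generates the group $\Gamma_H$. Then the kernel is generated by the central elements $z-z(\lambda_0)$, $z\in\bA$. Thus $R_\Pi=\bigoplus_\chi u_\chi\C[e_1,\dots,e_k]$, with the relations of Theorem \ref{th-relations} restricted to $\lambda_0+\C\Gamma_H$.
\end{theorem}

\begin{proof}
The $e_i$ separate the points of $\Pi$. So a nonzero submodule contains some $f_\lambda$, and then it contains all of them by Lemma \ref{lem-nonzero}. This proves 1).

The kernel is stable under the $\operatorname{ad}e_i$, so it is graded by $\Gamma_H$. Since $u_\chi zf_\lambda=\beta_\chi(\lambda)z(\lambda)f_{\lambda+\chi}$, Lemma \ref{lem-nonzero} gives 2).

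For 3), write $\chi=\chi'-\chi''$ with $\chi',\chi''\in\Gamma_H\cap\Lambda^+$. Then $\Pi\cap(\Pi-\chi)$ contains $\lambda_0+\chi''+(\Gamma_H\cap\Lambda^+)$, which is Zariski dense in $\lambda_0+\C\Gamma_H$. As $\cZ=\bA[e_1,\dots,e_k]$, the ideal $J_\chi$ is generated by the elements $z-z(\lambda_0)$ with $z\in\bA$.
\end{proof}

For a multiplicity free space with a one dimensional quotient and $\Gamma$ of rank one, assertion 3) gives back the algebras of radial components of \cite{Levasseur} and \cite[Theorem 5.2.3]{R}.

\subsection{Bernstein--Sato polynomials of relative invariants}

\begin{cor}
Let $X$ be a smooth affine spherical variety, and let $f\in\C[X]$ be a nonzero $G$-semi-invariant with divisor $\sum m_FF$. Up to a constant factor, the classical Bernstein--Sato polynomial of $f$ is
$$\prod_F\ \prod_{\theta\in Wv_F}\big[\,m_F(s+1)+\theta(0)\,\big]_{m_F} .$$
\end{cor}

\begin{proof}
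Let $\chi$ be the weight of $f$. Its divisor is $G$-stable and $m_F=v_F(\chi)$. So the displayed product is $\beta_{-\chi}((s+1)\chi)$, and $u_{-\chi}f^{s+1}=\beta_{-\chi}((s+1)\chi)f^s$.

Conversely, suppose $D(s)f^{s+1}=b(s)f^s$ with $D(s)\in D(X)[s]$. The map $D\mapsto f^{-s}Df^{s+1}$ is $G$-equivariant up to a twist by $\chi$. We may therefore replace the coefficients of $D(s)$ by their projections to $D(X)_{-\chi}$. By Theorem \ref{th-main}, $b(s)$ is then a multiple of $\beta_{-\chi}((s+1)\chi)$.
\end{proof}

\end{document}
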